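\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\NRM}[1]{\left\|#1\right\|_\infty}
\newcommand{\TVNRM}[1]{\left\|#1\right\|_{\mathrm{TV}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Convergence estimates for the TCP process\\ by cancellation of signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The TCP window size process grows at unit speed and is halved at a rate equal
to its position. Bardet, Christen, Guillin, Malrieu and Zitt combined two
couplings to obtain explicit exponential rates of convergence for this process
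in Wasserstein and total variation distances. We give a short proof of their
results, with better rates. The derivative of the semi-group is an average over
signed paths, and it suffices to cancel some paths with one or two jumps
against each other. An identity for the generator then gives a weighted total
variation bound, which controls all these distances at once.
\end{abstract}

{\footnotesize
\noindent\textbf{AMS-MSC.} 60J25 ; 60K30 ; 68M12

\tableofcontents
}

\section{Introduction and main results}

Under the Transmission Control Protocol, a sender enlarges its window steadily
and halves it whenever a packet is lost. When losses are rare, the rescaled
window size is described by a Markov process ${(X_t)}_{t\geq0}$ on
$[0,\infty)$, the \emph{TCP process} (see \cite{DGR}), with generator
\begin{equation}\label{eq:L}
Lf(x)=f'(x)+x\big(f(x/2)-f(x)\big).
\end{equation}
We write $P_tf(x)=\dE_x f(X_t)$, and $\nu P_t$ for the law at time $t$ of the
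process with initial law $\nu$. Convergence to equilibrium will be measured as
follows.

\begin{defi}
For $p\geq1$, the Wasserstein and total variation distances between two laws are
\[
W_p(\nu,\tilde\nu)=\inf\big(\dE|Y-\tilde Y|^p\big)^{1/p}
\quad\text{and}\quad
\TVNRM{\nu-\tilde\nu}=\inf\dP(Y\neq\tilde Y)=\frac12\int|\nu-\tilde\nu|(dx),
\]
where the infima run over all pairs with $Y\sim\nu$ and $\tilde Y\sim\tilde\nu$.
\end{defi}

Chafa\"i, Malrieu and Paroux \cite{CMP} obtained a polynomial bound for $W_1$
from a coupling that favours simultaneous jumps. Bardet, Christen, Guillin,
Malrieu and Zitt \cite{BCGMZ} found a Lyapunov function for this coupling, and
added a second coupling that makes nearby paths coalesce. Set
\[
\lambda=\sqrt2\,(1-\sqrt M)=0.1207\ldots
\quad\text{with}\quad M=\frac{\sqrt2\,(3+\sqrt3)}{8}.
\]
Their two main theorems state that, for every $\tilde\lambda<\lambda$ and
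$t_0>0$, the distance between $\nu P_t$ and $\tilde\nu P_t$ is
$O(e^{-\tilde\lambda t/p})$ in $W_p$ and $O(e^{-2\tilde\lambda t/3})$ in total
variation, uniformly in $\nu$, $\tilde\nu$ and $t\geq t_0$. Since then,
Monmarch\'e \cite{Mon} has proved exponential decay of the entropy by
functional inequalities, and Harris's theorem has been applied to large classes
of growth-fragmentation equations, see \cite{CGY}. As far as we know, neither
method has been shown to give the rates above.

The purpose of this note is to give a short and self-contained proof of the
following estimates.

\begin{thm}\label{th:W}
Let $p\geq1$ and $t_0>0$. There is a constant $C=C(p,t_0)$ such that
\[
W_p(\nu P_t,\tilde\nu P_t)\leq C\exp\Big(-\frac{t}{8p}\Big)
\]
for all $t\geq t_0$ and all probability measures $\nu$, $\tilde\nu$ on $[0,\infty)$.
\end{thm}

\begin{thm}\label{th:TV}
There is a universal constant $C$ such that
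\[
\TVNRM{\nu P_t-\tilde\nu P_t}\leq C\exp\Big(-\frac t8\Big)
\]
for all $t\geq0$ and all probability measures $\nu$, $\tilde\nu$ on $[0,\infty)$.
\end{thm}

\begin{rem}
Since $1/8>\lambda$, these statements contain both main theorems of
\cite{BCGMZ}. The rate in total variation goes up from $2\lambda/3\approx0.081$
to $0.125$. We make no claim of optimality: the simulations in \cite{BCGMZ}
suggest a rate near $1.6$ for $W_1$.
\end{rem}

As in \cite{BCGMZ}, we start from a moment bound and treat a Wasserstein
distance before the total variation. However, the first coupling and its
Lyapunov function are replaced by the overlap of two piecewise linear
densities. The coalescent coupling, the tail bounds and the balancing of
parameters are replaced by the identity \eqref{eq:identity}.

Two further ideas come from earlier work. Following Chafa\"i and Joulin
\cite{CJ}, Cloez \cite{Clo} expressed the derivative of a stochastically
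monotone semi-group through an auxiliary process. The TCP process is not
monotone, and one of his auxiliary jump rates becomes negative. We record this
minus sign along the path, and apply Doeblin's argument of removing a common
part to the two possible signs. Our passage to total variation is a dual form of
an argument of Perthame and Ryzhik \cite{PR} for the constant jump rate, which
controls a solution through its primitive and the time derivative of that
primitive; see also \cite{LP}.

Section~\ref{se:moments} contains the moment bound. The cancellation argument is
given in Section~\ref{se:W}, and both theorems are deduced from it in
Section~\ref{se:TV}.

\section{Moment estimates}\label{se:moments}

We shall need the same bound for $X$ and for the auxiliary process. Consider
therefore a process $U$ that grows at unit speed and, at a rate equal to its
position, is multiplied by an independent copy of a random factor
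$H\in[1/2,1]$ with $\dP(H=1/2)\geq1/2$. Started from $x$, it stays in $[0,x+t]$
up to time $t$. Its jump rate is thus bounded on bounded time intervals, and
Dynkin's formula holds for $C^1$ functions without any growth condition. The
next lemma and its proof are adapted from \cite[Lemma~2.1]{BCGMZ}.

\begin{lem}\label{le:moments}
For all $p\geq1$, $t>0$ and $x\geq0$,
\[
\dE_x\big[(1+U_t)^p\big]\leq K_{p,t}:=\Big(1+2\sqrt p+\frac{4p}t\Big)^p.
\]
\end{lem}

\begin{proof}
Since $1-\dE H^p\geq1/4$, we have
$\frac{d}{dt}\dE_xU_t^p\leq p\,\dE_xU_t^{p-1}-\frac14\dE_xU_t^{p+1}$. By Jensen's
inequality, $r(t)=(\dE_xU_t^p)^{1/p}$ satisfies $r'\leq1-r^2/(4p)$ on
$(0,\infty)$. The function $b(t)=2\sqrt p+4p/t$ satisfies $b'>1-b^2/(4p)$ and
exceeds $r$ near $0$. At a first time where $r=b$ we would have $r'\geq b'$,
which is impossible. Hence $r<b$, and Minkowski's inequality concludes.
\end{proof}

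\section{Exponential convergence in Wasserstein distance}\label{se:W}

In this section we show that the Lipschitz constant of $P_tf$ decays at rate $1/8$.

\subsection{A signed formula for the derivative}

Differentiating \eqref{eq:L} gives $(Lf)'=B(f')$, where
\[
Bg(z)=g'(z)-zg(z)+\frac z2\,g(z/2)-\int_0^{z/2}g(z-y)\,dy.
\]
To interpret $B$, we define a Markov process $(Z_t,\sigma_t)$ on
$[0,\infty)\times\{-1,+1\}$. The position $Z$ grows at unit speed, and from the
state $(z,\sigma)$ there are two kinds of jumps:
\begin{enumerate}
\item a \emph{halving}, to $(z/2,\sigma)$, at rate $z/2$;
\item a \emph{flip} of size $y\in(0,z/2)$, to $(z-y,-\sigma)$, at rate $dy$.
\end{enumerate}
The total jump rate is $z$, and a flip multiplies the position by a uniform
factor in $(1/2,1)$, so Lemma~\ref{le:moments} applies to $Z$. The generator of
$(Z,\sigma)$ maps the function $\sigma g(z)$ to $\sigma Bg(z)$. Let
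\[
S_tg(x)=\dE\big[\sigma_t\,g(Z_t)\,\big|\,Z_0=x,\ \sigma_0=1\big].
\]
Clearly $\NRM{S_tg}\leq\NRM g$. The Markov property and the symmetry
$\sigma\mapsto-\sigma$ give $S_{t+s}=S_tS_s$.

\begin{lem}\label{le:derivative}
If $f$ is smooth on $[0,\infty)$, then $(t,x)\mapsto P_tf(x)$ is smooth,
$P_tLf=LP_tf$, and
\[
(P_tf)'=S_t(f').
\]
\end{lem}

\begin{proof}
Splitting according to the number of jumps, we have
\[
P_tf(x)=\sum_{n\geq0}t^n\int_{0<u_1<\dots<u_n<1}
f(\gamma_1)\,e^{-t\int_0^1\gamma_u\,du}\prod_{i=1}^n\gamma_{u_i-}\;du_1\cdots du_n,
\]
where $\gamma_u$ is the position at time $tu$ of the path started at $x$ and
halved at times $tu_1,\dots,tu_n$. Each $\gamma_u$ is linear in $(t,x)$ with
coefficients in $[0,1]$. On compact sets, any fixed derivative of the $n$-th
term is therefore $O(c^n/n!)$ for some $c$. This proves smoothness, and hence the
Kolmogorov equations $\partial_tP_tf=P_tLf=LP_tf$.

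The function $v(s,z)=(P_{t-s}f)'(z)$ then solves $\partial_sv+Bv=0$. By Dynkin's
formula, $\sigma_s\,v(s,Z_s)$ has the same mean at $s=0$ and at $s=t$, which is
the last claim.
\end{proof}

\subsection{Cancellation}

Paths that reach the same point with opposite signs cancel in $S_tg$. We
estimate this effect over a time that is roughly the waiting time for one jump.

\begin{lem}\label{le:cancel}
Let $x\geq0$, and let $\tau\in(0,1]$ solve $\tau(x+\tau)=1$. For every bounded
measurable $g$,
\[
|S_\tau g(x)|\leq\Big(1-\frac{1+2\tau^2}{8e}\Big)\NRM g.
\]
\end{lem}

\begin{proof}
Start from $(x,1)$ and write $Z_\tau=x+\tau-D$, so that $D$ is the sum of the
jump sizes. With $\rho_\pm(dy)=\dP(D\in dy,\ \sigma_\tau=\pm1)$, we have
\[
S_\tau g(x)=\int g(x+\tau-y)\,(\rho_+-\rho_-)(dy).
\]
If $\rho_+$ and $\rho_-$ both dominate the same positive measure of mass $m$,
subtracting it from each gives $|S_\tau g(x)|\leq(1-2m)\NRM g$.

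The probability density of a given sequence of jumps on $[0,\tau]$ is the
product of their rates, multiplied by $\exp(-\int_0^\tau Z_s\,ds)$. As
$Z_s\leq x+s$, this last factor is at least
\[
q:=e^{-x\tau-\tau^2/2}=e^{\tau^2/2-1}.
\]
We keep three kinds of paths.
\begin{itemize}
\item \emph{One flip.} A flip of size $y$ can occur at any time $s\in(0,\tau)$
with $x+s>2y$. Thus
\[
\rho_-(dy)\geq q\min(\tau,\,x+\tau-2y)\,dy
\quad\text{on }\big(0,\tfrac{x+\tau}2\big).
\]
\item \emph{Two flips.} If $0<y_1<y<x/2$, flips of sizes $y_1$ and $y-y_1$ can
occur at any times $0<s_1<s_2<\tau$, because $y_1<x/2$ and $y-y_1<(x-y_1)/2$.
Integrating over $y_1$, $s_1$ and $s_2$ gives
\[
\rho_+(dy)\geq q\,\frac{\tau^2y}2\,dy\quad\text{on }\big(0,\tfrac x2\big).
\]
\item \emph{One halving.} At time $s$, its size and its rate are both
$y=(x+s)/2$. Since $ds=2\,dy$,
\[
\rho_+(dy)\geq2qy\,dy\quad\text{on }\big(\tfrac x2,\tfrac{x+\tau}2\big).
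\]
\end{itemize}
Let $m$ be the mass of the minimum of these lower bounds for $\rho_+$ and
$\rho_-$. On $(0,x/2)$ we have $\tau^2y/2\leq\tau$, since $x\tau\leq1$. On the
remaining interval we substitute $2y=x+s$. This gives
\[
2m=q\int_0^{x/2}\tau^2y\,dy+q\int_0^\tau\min(x+s,\,\tau-s)\,ds
=\frac q8\Big(x^2\tau^2+4\tau^2-2(\tau-x)_+^2\Big).
\]
Finally, $x\tau=1-\tau^2$ and $\tau-x=2\tau-1/\tau\leq2\tau-1\leq\tau^2$, so that
\[
2m\geq\frac{(1+\tau^2/2)(1+2\tau^2-\tau^4)}{8e}
=\frac{1+2\tau^2+\tau^2(1-\tau^4)/2}{8e}\geq\frac{1+2\tau^2}{8e}.\qedhere
\]
\end{proof}

\begin{prop}\label{pr:decay}
For every $t\geq0$ and every bounded measurable $g$,
\[
\NRM{S_tg}\leq e^{(1-t)/8}\NRM g.
\]
\end{prop}

\begin{proof}
Since $1+2\tau^2-e\tau\geq1-e^2/8>0$ and $1-a\leq e^{-a}$, the factor in
Lemma~\ref{le:cancel} is at most $\theta e^{-\tau/8}$, with $\theta<1$
independent of $x$. Fix $T\geq1$ and let
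$A=\sup_{t\leq T}e^{t/8}\NRM{S_tg}$, which is finite. For $t\leq1$ we have
$e^{t/8}\NRM{S_tg}\leq e^{1/8}\NRM g$. For $1\leq t\leq T$ and $x\geq0$,
Lemma~\ref{le:cancel} applied to $S_{t-\tau}g$ gives
\[
e^{t/8}|S_tg(x)|\leq\theta e^{(t-\tau)/8}\NRM{S_{t-\tau}g}\leq\theta A.
\]
Hence $A\leq\max(e^{1/8}\NRM g,\theta A)$, which forces $A\leq e^{1/8}\NRM g$.
\end{proof}

\begin{rem}
By Kantorovich--Rubinstein duality, Lemma~\ref{le:derivative} and
Proposition~\ref{pr:decay} give
$W_1(\nu P_t,\tilde\nu P_t)\leq e^{(1-t)/8}\,W_1(\nu,\tilde\nu)$ for initial laws
with finite mean. This bound is linear in the initial distance, whereas the
contraction in \cite{BCGMZ} concerns the cost $|x-y|^{1/2}$. Having a bound on
the derivative itself is what makes the next step short.
\end{rem}

\section{Exponential convergence in total variation distance}\label{se:TV}

We now prove one weighted estimate, from which both theorems follow.

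\subsection{From derivatives to weighted total variation}

\begin{prop}\label{pr:weighted}
Let $p\geq1$, $s>0$ and $t\geq2s$. For all probability measures $\nu$ and $\tilde\nu$,
\[
\int(1+x)^p\,|\nu P_t-\tilde\nu P_t|(dx)\leq4K_{p+1,s}K_{2,s}\,e^{(1+2s-t)/8}.
\]
\end{prop}

\begin{proof}
The left-hand side is the supremum of $\nu P_th-\tilde\nu P_th$ over smooth,
compactly supported functions $h$ on $[0,\infty)$ with $|h(x)|\leq(1+x)^p$. For
such an $h$, the definition \eqref{eq:L} of $L$ gives
\begin{equation}\label{eq:identity}
h=Lf+\varphi,\quad\text{where}\quad
f(x)=\int_0^xh(y)\,dy\quad\text{and}\quad\varphi(x)=x\int_{x/2}^xh(y)\,dy.
\end{equation}
Both $f'(x)=h(x)$ and $\varphi'(x)=\int_{x/2}^xh(y)\,dy+xh(x)-\frac x2h(x/2)$ are
at most $2(1+x)^{p+1}$ in absolute value. By Lemma~\ref{le:moments} for $Z$, the
functions $S_s(f')$ and $S_s(\varphi')$ are bounded by $2K_{p+1,s}$. Put $u=t-s$.
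Since $S_u=S_{t-2s}S_s$, Lemma~\ref{le:derivative} and
Proposition~\ref{pr:decay} yield
\[
\max\big(\NRM{(P_uf)'},\,\NRM{(P_u\varphi)'}\big)
\leq\varepsilon:=2K_{p+1,s}\,e^{(1+2s-t)/8}.
\]
Now $P_uh=LP_uf+P_u\varphi$ by \eqref{eq:identity} and
Lemma~\ref{le:derivative}. Therefore
\[
|P_uh(x)-P_u\varphi(0)|\leq|LP_uf(x)|+|P_u\varphi(x)-P_u\varphi(0)|
\leq\varepsilon\Big(1+\frac{x^2}2\Big)+\varepsilon x\leq\varepsilon(1+x)^2.
\]
Integrating against $\nu P_s$ and using Lemma~\ref{le:moments} for $X$, we get
$|\nu P_th-P_u\varphi(0)|\leq\varepsilon K_{2,s}$. The same holds for
$\tilde\nu$, so $|\nu P_th-\tilde\nu P_th|\leq2\varepsilon K_{2,s}$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{th:TV}]
For $t\geq2$, apply Proposition~\ref{pr:weighted} with $p=s=1$. For $t\leq2$,
the total variation distance is at most $1\leq e^{(2-t)/8}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:W}]
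Leave the common part of $\nu P_t$ and $\tilde\nu P_t$ in place, and transport
the rest in any way. Since $|x-y|^p\leq x^p+y^p$ for $x,y\geq0$, this shows that
\[
W_p(\nu P_t,\tilde\nu P_t)^p\leq\int x^p\,|\nu P_t-\tilde\nu P_t|(dx).
\]
It remains to apply Proposition~\ref{pr:weighted} with $s=t_0/2$.
\end{proof}

\end{document}
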